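\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\pP}{\mathfrak{P}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A direct proof of the existence criterion for cubic function fields with prescribed ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Karemaker, Marques, and Sijsling showed that a function field $K$ has a cubic extension with a given quadratic purely cubic closure $K'$ of genus zero, fully ramified at a given finite non-empty set of places and at no others, if and only if these places split in $K'$. This article gives a short and self-contained proof in every characteristic other than three. The proof needs no normal form theorem, no Kummer theory, and no Galois descent. The same method gives the corresponding criterion when $K'$ has arbitrary genus.
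\end{abstract}

\maketitle

\section*{Introduction}

Consider a function field $K$ over a perfect field $k$ of characteristic different from $3$. A cubic extension $L/K$ need not be generated by a cube root, but it becomes so over a well-defined extension $K'$ of $K$ of degree at most two, called its \emph{purely cubic closure} by Marques and K.~Ward \cite{MW}. Cubic extensions with a given auxiliary quadratic field have been constructed and counted in several settings, for example in \cite{hasse} (over $\mathbb{Q}$, by class field theory), in \cite{CM} (over number fields, by Kummer theory), and in \cite{JLSW, WSH, weir} (over rational function fields with finite field of constants).

The main theorem of Karemaker, Marques, and Sijsling \cite[Theorem~4.1]{KMS} treats all $k$ as above. Given a quadratic extension $K'/K$ of genus zero and a finite non-empty set $T$ of places of $K$, it says that some cubic extension has purely cubic closure $K'$ and is fully ramified at precisely the places in $T$ if and only if these places split in $K'$. The proof in \cite{KMS} starts from two results of \cite{MW}: a reduction to the normal form $X^3 - 3X - \alpha$, and the computation of the purely cubic closure for that form. It then passes to the extension $LK'$, which has degree six over $K$, and finds the ramification of $LK'/K'$ by Kummer theory. To construct $L$, it extends the involution of $K'$ to a suitable radical extension and takes the fixed field.

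The present paper reproves this result (Theorem~\ref{thm:main}) without any of these steps. The idea is to give up the normal form and to allow every polynomial $X^3 - 3aX - b$. The purely cubic closure is always the splitting field of $X^2 - bX + a^3$, so we are free to choose whichever polynomial makes the ramification visible. This has three consequences.

Firstly, necessity becomes a remark on Eisenstein polynomials. At a fully ramified place we can arrange that $a$ vanishes and that $b$ has a simple zero. The two roots of $X^2 - bX + a^3$ then have different valuations, so the place splits.

Secondly, sufficiency needs no descent. We write down a polynomial in which $a$ is constant and $b$ has simple poles at the places in $T$ and no other poles, and we read off the fully ramified places from it. Constant and non-constant extensions $K'/K$ are treated together, and characteristic $2$ is no exception.

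Thirdly, the argument is self-contained. The existence and the computation of the purely cubic closure come from one polynomial identity, which we prove. The only outside input consists of four textbook facts on places and divisors, listed in Section~\ref{sec:notions}.

Our contribution is this shorter route; its ingredients are known. The divisor \eqref{eq:D} and the fields that we construct are those of \cite{KMS}, where equations of the shape \eqref{eq:ab} appear as the outcome of the descent \cite[Remark~4.16 and Theorem~6.7]{KMS}. Forming a cubic polynomial from a norm and a trace goes back to Cardano's formula and underlies Shanks's construction of cubic fields; see \cite{JLSW, cremona}. The criterion in Lemma~\ref{lem:closure} is known \cite{kang, MW}. The quadratic form in its proof is the classical Hessian, and the case $a = 1$ of the identity \eqref{eq:hessian} occurs in \cite{MW} as a means of comparing generators. Ramification is read off from the coefficients of a cubic in \cite{LN, LRSWW, MJW}, and the splitting condition for number fields is already in \cite{hasse}.

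Section~\ref{sec:notions} contains the definitions and two lemmas, and Section~\ref{sec:main} proves the theorem. Section~\ref{sec:genus}, which is not needed for this proof, removes the hypothesis on the genus. We do not revisit the results of \cite{KMS} on the number of extensions or on their twists.

\section{Preliminary Notions}\label{sec:notions}

Throughout, $k$ is a perfect field of characteristic different from $3$, and $K$ is a function field in one variable with field of constants $k$. We work inside a fixed algebraic closure $\Kbar$ of $K$.

\begin{definition}
  A \emph{cubic extension} of $K$ is an extension $L/K$ of degree three that is not a constant field extension. An extension of degree three of any field $F$ is \emph{purely cubic} if it has a generator whose cube lies in $F$. The \emph{purely cubic closure} of $L/K$ is the extension $K'$ of $K$, smallest with respect to inclusion, for which $LK'/K'$ is purely cubic.
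\end{definition}

Since $3$ is invertible, an extension of degree three is automatically separable. For the same reason, a non-zero element of trace zero does not lie in the base field. Such an element is therefore a generator, and its minimal polynomial can be written as $X^3 - 3aX - b$.

\begin{lemma}\label{lem:closure}
  Let $L = K(y)$, where $y$ has minimal polynomial $X^3 - 3aX - b$ over $K$. Then the purely cubic closure of $L/K$ exists and is the splitting field of $R = X^2 - bX + a^3$.
\end{lemma}

\begin{proof}
  Let $F$ be an extension of $K$ with $[F(y) : F] = 3$; the splitting field of $R$ is one, as its degree is at most two. It suffices to show that $F(y)/F$ is purely cubic if and only if $R$ has a root in $F$. Both statements hold if $a = 0$, so assume that $a \neq 0$.

  A generator whose cube lies in $F$ has trace zero. As $\Tr(y) = 0$ and $\Tr(y^2) = 6a$, the elements of trace zero are those of the form $z = my + n(y^2 - 2a)$ with $m, n \in F$. They satisfy
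  \begin{equation}\label{eq:hessian}
    z^3 - 3H(m,n)\, z \in F, \qquad \text{where } H(m,n) = am^2 + bmn + a^2 n^2 .
  \end{equation}
  To check this, choose $w_1, w_2 \in \Kbar$ with $w_1 + w_2 = y$ and $w_1 w_2 = a$, so that $w_1^2 + w_2^2 = y^2 - 2a$ and $w_1^3 + w_2^3 = b$. Then $z$ is the sum of $z_1 = m w_1 + n w_2^2$ and $z_2 = m w_2 + n w_1^2$. Their product is $H(m,n)$, and
  \begin{equation*}
    z^3 - 3 z_1 z_2 z = z_1^3 + z_2^3 = b m^3 + 6 a^2 m^2 n + 3ab\, m n^2 + (b^2 - 2a^3) n^3 \in F .
  \end{equation*}
  If $z \neq 0$, then $z \notin F$, so \eqref{eq:hessian} shows that $z^3 \in F$ if and only if $H(m,n) = 0$. Finally, $H(1,0) \neq 0$ and $aH(m,1) = R(-am)$, so $H$ has a non-trivial zero over $F$ if and only if $R$ has a root in $F$.
\end{proof}

A place $\pp$ of $K$ is \emph{fully ramified} in $L$ if some place above it has ramification index three, and it \emph{splits} in a quadratic extension if two places lie above it. Whenever we consider a place $\pp$, we let $v$ be an extension of its valuation to $\Kbar$, normalized by $v(K^*) = \ZZ$, and we write $x \equiv x'$ for $v(x - x') > 0$. We use the following standard facts; see \cite[Chapters~1 and~3]{stichtenoth}.
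\begin{enumerate}
  \item[(F1)] If only one place of a finite extension $M/K$ lies above $\pp$, then every element of $M$ has the same valuation as its conjugates over $K$. (For each $K$-embedding $\tau : M \to \Kbar$, the valuation $v \circ \tau$ extends $v|_K$.)
  \item[(F2)] The ramification indices and residue degrees of the places of $M$ above $\pp$ satisfy $\sum e_i f_i = [M : K]$.
  \item[(F3)] Constant field extensions are unramified.
  \item[(F4)] In a function field of genus zero, every divisor of degree zero is principal.
\end{enumerate}

\begin{lemma}\label{lem:local}
  Let $\pp$ be fully ramified in $L/K$, and let $y \in L$ have minimal polynomial $X^3 - 3aX - b$.
  \begin{enumerate}
    \item If $a$ and $b$ are integral at $\pp$, then $a \equiv b \equiv 0$.
    \item If $x$ is a uniformizer of $L$ above $\pp$, then we may take $y = x - \Tr(x)/3$, and for this choice $v(a) \geq 1$ and $v(b) = 1$.
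  \end{enumerate}
\end{lemma}

\begin{proof}
  By (F2), a single place lies above $\pp$, and its residue field is that of $\pp$.

  (1) As $y$ is integral, we have $y \equiv r$ for some $r \in K$. By (F1), the conjugates of $y$ satisfy the same congruence, so $X^3 - 3aX - b \equiv (X - r)^3$. The coefficient of $X^2$ gives $r \equiv 0$, whence $a \equiv b \equiv 0$.

  (2) By (F1), the element $\Tr(x)$ of $K$ has positive valuation, so $v(\Tr(x)) \geq 1$ and $v(y) = v(x) = 1/3$. All three conjugates of $y$ therefore have valuation $1/3$, which gives $v(a) > 0$ and $v(b) = 1$.
\end{proof}

\section{Closures of Genus Zero}\label{sec:main}

We can now prove the criterion. The quadratic extension in it is allowed to be constant, and $K$ need not be rational.

\begin{theorem}[{\cite[Theorem~4.1]{KMS}}]\label{thm:main}
  Let $K'$ be a quadratic extension of $K$ of genus zero, and let $T$ be a finite non-empty set of places of $K$. The following are equivalent.
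  \begin{enumerate}
    \item Some cubic extension $L/K$ has purely cubic closure $K'$ and has $T$ as its set of fully ramified places.
    \item Every place in $T$ splits in $K'$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assume (1), and let $\pp \in T$. Lemma~\ref{lem:local}(2) gives a defining polynomial for $L$ with $v(a) \geq 1$ and $v(b) = 1$. By Lemma~\ref{lem:closure}, the roots $s, s'$ of $X^2 - bX + a^3$ generate $K'$, so they are conjugate over $K$. If $\pp$ did not split, then (F1) would give
  \begin{equation*}
    v(s) = v(s') = \tfrac{3}{2} v(a) > 1 = v(b) = v(s + s'),
  \end{equation*}
  which is impossible.

  Assume (2). As some place splits, $K'/K$ is separable; let $\sigma$ be its involution. Choose a place $\pP$ of $K'$ above each $\pp \in T$. The divisor
  \begin{equation}\label{eq:D}
    D = \sum_{\pp \in T} \bigl( \pP - \sigma(\pP) \bigr)
  \end{equation}
  has degree zero, so by (F4) it is the divisor of some $f \in K'$. Let $L = K(y)$, where
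  \begin{equation}\label{eq:ab}
    y^3 - 3ay = b, \qquad a = f \sigma(f), \qquad b = a \bigl( f + \sigma(f) \bigr) .
  \end{equation}
  Since $\dv(\sigma(f)) = -D$, the element $a \in K$ has neither zeros nor poles, while $b \in K$ has a simple pole at each place in $T$ and no other poles.

  At a place in $T$ we have $v(y^3 - 3ay) = -1$. Thus $y$ is not integral, the term $y^3$ dominates, and $v(y) = -1/3$. Hence $[L : K] = 3$ and the place is fully ramified; by (F3), $L/K$ is a cubic extension. At any other place $b$ is integral and $a$ is a unit, so Lemma~\ref{lem:local}(1) excludes full ramification. Finally, the roots of $X^2 - bX + a^3$ are $af$ and $a\sigma(f)$, which are distinct because $D \neq -D$. By Lemma~\ref{lem:closure}, the purely cubic closure of $L/K$ is $K(f) = K'$.
\end{proof}

\begin{remark}
  In \eqref{eq:ab} we have $a \in k^*$, and all poles of $b$ are simple. The existence proof therefore supplies an equation of the minimized form sought in \cite[Theorem~4.14 and Remark~4.16]{KMS}. The case distinctions made there serve to achieve $a = 1$ when this is possible; they are not needed if any constant is allowed.
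\end{remark}

\begin{remark}
  The conditions on $T$ are implicit in \cite{KMS} and cannot be dropped. Finiteness is necessary because only finitely many places ramify. For $T = \emptyset$, condition (2) is vacuous, but (1) is false. Indeed, suppose that $L$ is as in (1), and write $LK' = K'(z)$ with $z^3 = \beta \in K'$. No ramification index of $LK'/K$ is divisible by $3$, so $\dv(\beta)$ is three times a divisor. By (F4), $\beta$ is then a constant times a cube. This gives $L \subseteq K'\kbar$, whereas $[L\kbar : K\kbar] = 3$ for a cubic extension.
\end{remark}

\section{Closures of Arbitrary Genus}\label{sec:genus}

The genus of $K'$ entered the proof of Theorem~\ref{thm:main} only through the existence of $f$. In higher genus the obstruction is the divisibility of the class of $D$ by $3$. This is pointed out in \cite[Remark~4.4]{KMS} and is used in \cite[\S 6]{KMS} to construct Parshin covers; for number fields, compare \cite[Proposition~2.6]{CM}. The two lemmas above also suffice for this case.

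\begin{proposition}
  Let $K'$ be any quadratic extension of $K$, and let $T$ be a finite non-empty set of places of $K$. Condition (1) of Theorem~\ref{thm:main} holds if and only if every place in $T$ splits in $K'$ and the places $\pP$ in \eqref{eq:D} can be chosen so that $D$ is linearly equivalent to three times a divisor of $K'$.
\end{proposition}

\begin{proof}
  Suppose that the places in $T$ split and that $\dv(f) = D + 3E$. Put $s = f / \sigma(f)$, so that $\sigma(s) = s^{-1}$ and $\dv(s) = 2D + 3(E - \sigma(E))$. Let $L = K(y)$, where $y^3 - 3y = b = s + s^{-1}$. Given a place $\pp$ of $K$, let $n = |v(s)|$. By (F1), we have $n = 0$ unless $\pp$ splits. Hence $n$ is an integer, and it is prime to $3$ if and only if $\pp \in T$. Moreover, if $n > 0$, then $v(b) = -n$ and $v(y) = -n/3$.

  It follows that $L/K$ is a cubic extension in which the places in $T$ are fully ramified. At the other places Lemma~\ref{lem:local}(1) excludes full ramification. If $n = 0$, we apply it to $y$, for which $a = 1$. If $n > 0$, we apply it to $hy$, where $h \in K$ has valuation $n/3$; the minimal polynomial $X^3 - 3h^2 X - h^3 b$ is integral and its constant term is a unit. By Lemma~\ref{lem:closure}, the purely cubic closure is $K(s) = K'$.

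  Conversely, let $L$ be as in (1). The places in $T$ split by the first paragraph of the proof of Theorem~\ref{thm:main}. By weak approximation \cite[Theorem~1.3.1]{stichtenoth}, some $x \in L$ is a uniformizer above all of them. Let $y$, $a$, and $b$ be as in Lemma~\ref{lem:local}(2), and let $s, s' \in K'$ be the roots of $X^2 - bX + a^3$. Note that $a \neq 0$, as $K' \neq K$. At the two places above $\pp \in T$, the valuations of $s$ are $1$ and $3v(a) - 1$. Let $\pP$ be the first of these places. We claim that all coefficients of $\dv(s) - D$ are divisible by $3$.

  This is clear above $T$, so let $v$ belong to any place of $K'$ above some $\pp \notin T$. If $v(s) = v(s')$, then $2v(s) = 3v(a)$, and the claim holds at this place. Otherwise $v(s)$ and $v(s')$ are $v(b)$ and $3v(a) - v(b)$ in some order, with $2v(b) < 3v(a)$. The Newton polygon of $X^3 - 3aX - b$ then gives $v(y) = v(b)/3$. Since $\pp$ is not fully ramified, $3$ divides $v(b)$, and hence also $v(s)$.
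\end{proof}

\end{document}
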